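\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\coarse}{\mathfrak{C}}
\newcommand{\block}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
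\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An Exact Discrete Yang--Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Yang--Mills action for discrete vector bundles with connection that has no discretization error. It is defined on any sufficiently fine shape-regular triangulation of a closed Riemannian manifold, in any dimension and for any compact structure group. Its only variables are the parallel transports along edges. Below a curvature threshold at the scale of the mesh, its critical points are precisely the edge holonomies of smooth Yang--Mills connections. This correspondence preserves the action, automorphism group, Morse index and nullity, and requires no nondegeneracy assumption. The action is gauge invariant, real analytic and exponentially local, uniformly in the mesh and the volume. It is reproduced exactly by a local coarsening map, and so gives a rigorous construction of a classically perfect fixed point action of the kind proposed by Hasenfratz and Niedermayer. We also show that in dimensions three and higher no action of finite range is exact, even for Maxwell's equations.
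\end{abstract}

\maketitle

\section{Introduction}

A discretization of a geometric variational problem is usually judged in two ways: by the structures that survive on the mesh, and by the rate at which discrete solutions approach smooth ones. For connections, the structural question has a good answer. Following Wilson~\cite{Wi}, one records the parallel transport along each edge of a simplicial complex. Berwick-Evans, Hirani and Schubel~\cite{BHS} organize these data into a calculus with a covariant derivative, curvature, gauge transformations and a Bianchi identity. Among the goals they leave open are a discrete counterpart of the Yang--Mills equation and an understanding of whether its solutions converge to smooth solutions.

This paper shows that the discrete equation can be chosen so that no limit is needed. On a fixed triangulation, the discrete solutions are \emph{equal} to the parallel transports of smooth solutions, and every smooth solution resolved by the mesh occurs exactly once. Entire moduli spaces are therefore reproduced, including their reducible and obstructed points. An error estimate alone cannot give this, since an arbitrarily small perturbation of an action can destroy a degenerate critical point.

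In mechanics the analogous object is the exact discrete Lagrangian~\cite{MW}. Its construction uses the fact that an interval has a finite boundary, and does not carry over to fields. In lattice field theory, Hasenfratz and Niedermayer~\cite{HN} proposed that local actions without classical discretization error arise as fixed points of the renormalization group. To our knowledge, the existence and locality of such actions for nonabelian gauge fields have so far rested on formal arguments and numerical evidence.

\subsection*{Review of Yang--Mills connections in smooth geometry}
Fix $n\ge2$ and a closed subgroup $G\subset U(r)$ with Lie algebra $\mathfrak g$. We use the Frobenius norm on matrices and the resulting bi-invariant metric on $G$. Let $M$ be a closed Riemannian $n$-manifold and $P\to M$ a principal $G$-bundle, regarded as a bundle of frames of a Hermitian vector bundle. A connection $A$ on $P$ is \emph{Yang--Mills} if it is a critical point of
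\[
\YM(A)=\tfrac12\int_M|F_A|^2,
\]
that is, if $d_A^*F_A=0$. The \emph{heat flow} of $A$ is the solution $A_t$ of
\begin{equation}\label{eq:flow}
\partial_tA_t=-d_{A_t}^*F_{A_t},\qquad A_0=A .
\end{equation}
It commutes with bundle isomorphisms and fixes Yang--Mills connections.

\subsection*{Statement of results}
Fix a shape constant $\Lambda>1$. The following definitions involve three small constants $\eta,\delta,\eps$, which are supplied by Theorem~\ref{thm:main}. A \emph{mesh of size $h$} is a closed Riemannian $n$-manifold $M$ with a triangulation by a locally ordered simplicial complex $X$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item the triangulation parametrizes each $n$-simplex by a smooth map from the regular Euclidean simplex of side $h$, whose differential has singular values in $[\Lambda^{-1},1]$;
\item in units where $h=1$, the injectivity radius is at least $\eta^{-1}$, and the Riemann tensor and its first $10n$ covariant derivatives are bounded by $\eta$.
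\end{enumerate}
For a given $M$, condition (M2) holds once $h$ is small.

A \emph{discrete connection} $U$ assigns $U_{vw}=U_{wv}^{-1}\in G$ to each edge. This is a discrete vector bundle with connection in the sense of~\cite{BHS}, in a chosen gauge. The gauge group $G^{X_0}$ acts by $U_{vw}\mapsto g_vU_{vw}g_w^{-1}$. The curvature on a triangle $\sigma=[i,j,k]$ is $F_\sigma(U)=U_{ij}U_{jk}-U_{ik}$, and we put
\[
\eps_U=\max_{\sigma\in X_2}|F_\sigma(U)|,\qquad W(U)=h^{n-4}\sum_{\sigma\in X_2}|F_\sigma(U)|^2 .
\]
We call $U$ \emph{admissible} if $\eps_U<\eps$.

A \emph{framed connection} $\bA=(P,A,\gamma)$ is a smooth connection on any principal $G$-bundle over $M$, together with a frame $\gamma_v\in P_v$ at each vertex. Its discretization $\hol(\bA)$ has as $(v,w)$ entry the parallel transport from $w$ to $v$ along the edge, written in these frames. The heat flow $\bA_t$ keeps the frames fixed. We call $\bA$ a \emph{competitor} for $U$ if $h^2|F_A|\le\delta$ everywhere and $|\hol(\bA)_e-U_e|\le\delta$ on each edge. The action is
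\begin{equation}\label{eq:action}
S_X(U):=\min_{\bA}\cE(\bA,U),\qquad
\cE(\bA,U):=\YM(A)+\frac{h^{n-4}}2\sum_{e\in X_1}\dist\bigl(\hol(\bA_{h^2})_e,\,U_e\bigr)^2,
\end{equation}
where the minimum is over competitors.

\begin{theorem}[Exact discretization]\label{thm:main}
There are positive constants $\eta,\delta,\eps,C$, depending only on $n,G,\Lambda$, for which the following holds on every mesh. For admissible $U$, the heat flow of each competitor exists up to time $h^2$. The minimum~\eqref{eq:action} is attained at a framed connection $\bA(U)$ that is unique up to isomorphism and satisfies $h^2|F_{A(U)}|\le C\eps_U$. The function $S_X$ is real analytic and gauge invariant (Proposition~\ref{prop:min}). Moreover:
\begin{enumerate}[label=(\roman*)]
\item $U$ is a critical point of $S_X$ if and only if $U=\hol(\bA)$ for a framed Yang--Mills connection with $h^2|F_A|\le\delta$, and then $\bA\cong\bA(U)$ and $S_X(U)=\YM(A)$ (Proposition~\ref{prop:exact});
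\item in this case the stabilizer of $U$ is isomorphic to $\Aut(A)$, and the Hessians of $S_X$ at $U$ and of $\YM$ at $A$ have the same index and the same nullity modulo gauge (Proposition~\ref{prop:index});
\item $C^{-1}W(U)\le S_X(U)\le CW(U)$ for all admissible $U$ (Proposition~\ref{prop:wilson}).
\end{enumerate}
\end{theorem}

\begin{remark}
Every connection with $h^2|F_A|<\eps$ has admissible holonomy, so the theorem covers solutions that vary on a fixed multiple of the mesh size. A threshold of this order is necessary. On a flat $2$-torus cut into congruent triangles, a line bundle of constant curvature with flux $2\pi$ through each triangle has the same edge holonomies as a flat one.
\end{remark}

Exactness has little content unless the action is local, since one could otherwise design it from a list of the smooth solutions. Let $\lambda_v$ be the barycentric coordinate of the vertex $v$. Then $S_X=\sum_vs_v$, where
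\begin{equation}\label{eq:density}
s_v(U)=\frac12\int_M\lambda_v|F_{A(U)}|^2+\frac{h^{n-4}}4\sum_{e\ni v}\dist\bigl(\hol(\bA(U)_{h^2})_e,U_e\bigr)^2 .
\end{equation}
For $u\in\mathfrak g^{X_1}$ put $U^u_{vw}=e^{u_{vw}}U_{vw}$ for $v<w$. Two meshes of size $h$ with discrete connections \emph{agree to distance $Rh$} about vertices $v,v'$ if there is an isometry between the balls of that radius which takes $v$ to $v'$ and matches the ordered, parametrized simplices contained in the balls and the transports on their edges.

\begin{theorem}[Locality]\label{thm:local}
There is $\kappa=\kappa(n,G,\Lambda)>0$ with the following property. For admissible $U$, the germ of $u\mapsto s_v(U^u)$ at $0$ extends holomorphically to the complex domain $\max_e|u_e|<\eps$, where it is bounded by $Ch^{n-4}$. If admissible data $(M,X,U)$ and $(M',X',U')$ agree to distance $Rh$ about $v,v'$, and $u=u'$ on the common edges, then
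\[
|s_v(U^u)-s_{v'}(U'^{\,u'})|\le Ch^{n-4}e^{-\kappa R}.
\]
In particular $|\partial_{e_1}\cdots\partial_{e_k}s_v|\le C_kh^{n-4}\exp(-\kappa\max_i\dist(v,e_i)/h)$.
\end{theorem}

Next we compare the actions on a complex and on a subdivision $X'$. Let $\coarse$ be the map that coarsens a discrete connection on $X'$ by multiplying the transports along each edge of $X$.

\begin{theorem}[Coarsening]\label{thm:coarse}
Let $X$ and a subdivision $X'$ be meshes of sizes $h$ and $h/2$. There is an analytic, gauge equivariant map $\block$ from the discrete connections on $X'$ with $\eps_{U'}<\eps/C$ to admissible connections on $X$ such that
\begin{equation}\label{eq:FP}
S_X(U)=\min\{S_{X'}(U')\mid\block(U')=U\}\qquad\text{whenever }\eps_U<\eps/C^2 .
\end{equation}
It agrees with $\coarse$ on critical points of $S_{X'}$, and $|\partial\block(U')_e/\partial U'_{e'}|\le C\exp(-\kappa\dist(e,e')/2h)$.
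\end{theorem}

The rule~\eqref{eq:action} commutes with rescaling. For self-similar triangulations of flat tori, \eqref{eq:FP} is thus the fixed point equation of~\cite{HN,DHHN} for the sharp block transformation $\block$. The best known property predicted for such actions is the existence of exact instantons, which we obtain on every $4$-manifold.

\begin{corollary}\label{cor:inst}
Let $n=4$, $M$ be oriented and $G=SU(r)$. Let $c_2(U)$ be the second Chern number of the bundle of $\bA(U)$, a locally constant function of $U$. Then $S_X(U)\ge4\pi^2|c_2(U)|$. Gauge classes of admissible $U$ attaining equality correspond bijectively to isomorphism classes of self-dual or anti-self-dual connections with admissible holonomy and $h^2|F_A|\le\delta$.
\end{corollary}

Finally, exponential locality cannot be improved to finite range.

\begin{theorem}[Obstruction to finite range]\label{thm:nogo}
Let $n\ge3$, $G=U(1)$ and $\Lambda$ be sufficiently large. For no choice of $R,\eta,\delta,\eps>0$ can one assign to every mesh $C^1$ functions $s_v$ on its admissible connections such that $s_v(U)=s_{v'}(U')$ whenever the data agree to distance $Rh$, and such that the critical points of $\sum_vs_v$ are the admissible holonomies of Yang--Mills connections with $h^2|F_A|\le\delta$.
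\end{theorem}

\begin{remark}
The heat flow in~\eqref{eq:action} is the main idea. For $n\ge3$ an edge has zero capacity, so its holonomy can be changed at arbitrarily small cost in energy. One therefore cannot usefully minimize $\YM$ with prescribed holonomies. Averaging over nearby paths removes this difficulty, but it changes the holonomies of solutions. The heat flow smooths connections and leaves solutions unchanged.
\end{remark}

\subsection{Related work}
Christiansen and Halvorsen~\cite{CHa} constructed a gauge invariant simplicial action and proved its consistency. Other approaches to discrete bundle-valued forms are in~\cite{CHu,BTGD}. Recently Bogfjellmo, Curry and Myklebust~\cite{BCM} proved convergence of a finite element method for abelian Yang--Mills connections, and Gantumur~\cite{Ga} proved second order convergence of the Wilson flow on flat tori, with higher orders by extrapolation. These schemes have errors of finite order in $h$.

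Fixed point actions were introduced in~\cite{HN} and extended to gauge fields in~\cite{DHHN}. They have been computed explicitly for free fields~\cite{BW} and are used numerically in the nonabelian case~\cite{HIMW}. From this literature we take the form of~\eqref{eq:action} as a minimum of an energy plus a penalty, and the observation that the penalty vanishes at a critical point. We construct our own block transformation, and we do not prove convergence of the iterations used in those papers.

The closest rigorous antecedent is the work of Ba{\l}aban~\cite{Ba}. On a cubical lattice he proves that the lattice action has a unique minimizing orbit among regular configurations with prescribed block averages, with analyticity and decay estimates. See also~\cite{DST}, and Federbush~\cite{Fe} for related work on continuum fields. Our analysis follows the same general plan of gauge fixing, a positivity estimate and a contraction argument. What is new here is the exact correspondence with smooth solutions through their unaveraged holonomies, on arbitrary shape-regular triangulations of curved manifolds. Exponentially decaying fine-scale corrections also underlie the multiscale methods of~\cite{MP,LP}. The heat flow is used as a gauge covariant regularization in~\cite{Lu10,CG} and within a renormalization group in~\cite{SS}.

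\section{Background}\label{sec:background}

\subsection{Conventions}
We rescale so that $h=1$. The letters $c,C$ denote positive constants depending only on $n,G,\Lambda$, and we decrease $\eta$ and $\eps$ finitely many times. By (M1), simplices have diameter at most $1$, the $\lambda_v$ are uniformly Lipschitz, and a unit ball meets at most $C$ simplices. By (M2) and volume comparison,
\begin{equation}\label{eq:sum}
\sup_{x\in M}\sum_{v}e^{-\kappa\dist(x,v)}\le C_\kappa\qquad\text{if $\eta$ is small in terms of $\kappa>0$.}
\end{equation}
Let $\St(v)$ be the open star of $v$. Smooth $\max(0,\lambda_v-\frac1{2n+2})$ with a radial mollifier of small fixed radius in normal coordinates at $v$, and divide by the sum over $v$. This gives a locally determined partition of unity $\chi_v$ with $9n$ uniformly bounded derivatives. The support of $\chi_v$ lies in $\St(v)$ at distance at least $c$ from its boundary, and $\int\chi_v\ge c$.

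We write $\|\cdot\|$ for the $L^2$ norm of a form and the $\ell^2$ norm of a cochain. For a form $y$ we also use
\[
[y]^2:=\sum_{\sigma\in X_n}\sup_\sigma|y|^2 .
\]
Throughout $p=2n$, so that $W^{1,p}\subset C^0$ and $W^{k,p}$ is an algebra for $k\ge1$.

\subsection{Standard facts about connections}
We use Uhlenbeck's theorem in the following form~\cite{Uh}, \cite[Theorem~B]{We}. A smooth connection on a Euclidean ball of radius $2$ with $\|F_A\|_{L^p}\le c$ has a $W^{2,p}$ frame in which $\|A\|_{W^{1,p}}\le C\|F_A\|_{L^p}$. We also use the usual bound of holonomy by curvature,
\begin{equation}\label{eq:stokes}
|F_\sigma(\hol\bA)|\le\sup_\sigma|F_A| .
\end{equation}

Smooth solutions of~\eqref{eq:flow} are unique. Indeed, the Hessian of $\YM$ is bounded below on $L^2$ when the curvature is bounded, so Gronwall's inequality applies to the $L^2$ distance between two solutions. Let $\Delta_0\ge0$ be the Laplacian on functions. Along the flow, the Weitzenb\"ock formula gives $(\partial_t+\Delta_0)|y_t|^2\le C(1+|F_{A_t}|)|y_t|^2$ for both $y_t=F_{A_t}$ and $y_t=d_{A_t}^*F_{A_t}$. If $|F_A|\le c$, the maximum principle then gives $|y_t|^2\le Ce^{-t\Delta_0}|y_0|^2$ for $t\le1$. The Gaussian bound for the heat kernel yields
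\begin{equation}\label{eq:bochner}
\sup|y_t|\le C\sup|y_0|,\qquad [y_t]\le C[y_0],\qquad [y_1]\le C\|y_0\| .
\end{equation}

\subsection{Controlled maps}
The following terminology keeps track of uniformity in the mesh.

\begin{definition}
A map between complex Banach spaces is \emph{controlled} if it vanishes at $0$, and is holomorphic and bounded by $C$ on the ball of radius $c$ about $0$.
\end{definition}

By Cauchy's estimates, a controlled map and its derivative are uniformly Lipschitz on a smaller ball. In particular, compositions of controlled maps are controlled.

\begin{lemma}\label{lem:IFT}
Let $\Phi(x,y)$ be controlled and let $D_x\Phi(0,0)$ have an inverse of norm at most $C$. Then $\Phi(x,y)=0$ has a controlled solution $x(y)$. In a ball of uniform radius this solution is unique and $D_x\Phi$ is invertible.
\end{lemma}
\begin{proof}
By Cauchy's estimates, $x\mapsto x-D_x\Phi(0,0)^{-1}\Phi(x,y)$ is a contraction of a ball of uniform radius, for $y$ in a smaller such ball.
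\end{proof}

\section{Interpolation of discrete connections}

We first attach a smooth reference connection to $U$. Constructions of this kind go back to~\cite{Lu82,PS}. We need one with bounds on derivatives.

\begin{lemma}\label{lem:interp}
For admissible $U$ there is a framed connection $\bB=(P,B,\beta)$ with $\hol(\bB)=U$, whose frames extend to sections $\beta_v$ of $P$ over $\St(v)$ with the following property. Write $\beta_w=\beta_vg_{vw}$ and let $B_v$ be the connection form in the frame $\beta_v$. At a point of a simplex $\sigma$, the quantities $B_v$ and $g_{vw}-U_{vw}$ and their first $8n$ derivatives are bounded by $C\max|F_{\sigma'}(U)|$, where $\sigma'$ runs over the triangles of $\sigma$. The construction is local.
\end{lemma}
\begin{proof}
Take a simplex with vertices $0,\dots,k$ and weights $t_i\ge0$ of sum $1$, and put $U_{ii}=1$. We look for $y_i\in G$, with all $y_iU_{ij}y_j^{-1}$ close to $1$, such that
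\[
E_i:=\sum_jt_j\log(y_iU_{ij}y_j^{-1})=0\qquad\text{for all }i .
\]
Put $y_i=e^{\zeta_i}U_{0i}$ and $w_{ij}=U_{0i}U_{ij}U_{j0}$, so that $y_iU_{ij}y_j^{-1}=e^{\zeta_i}w_{ij}e^{-\zeta_j}$. At $\zeta=0$, $w=1$, the derivative in $\zeta$ of the system $E_i+\sum_jt_j\zeta_j=0$ is the identity. This system therefore has a unique small solution $\zeta(t,w)$, which is smooth and vanishes for $w=1$. By antisymmetry $\sum t_iE_i=0$. Hence $\sum t_j\zeta_j=0$ and all $E_i=0$. Conversely, any solution of the original problem can be multiplied on the left by an element of $G$ so that $\zeta$ is small and $\sum t_j\zeta_j=0$. Thus $g_{ij}(t):=y_i^{-1}y_j$ is uniquely determined, and it is compatible with restriction to any face containing the support of $t$.

For $x\in\St(v)\cap\St(w)$, apply this to the smallest simplex containing $x$, with $t_i=\chi_i(x)$. All other $\chi_i$ vanish near $x$, so $g_{vw}$ is smooth. It is a cocycle and satisfies the stated bounds. Let $P$ be the bundle it defines. Let $B$ be the average, with weights $\chi_w$, of the flat connections for which $\beta_w$ is parallel. Then $B_v=-\sum_w\chi_w\,dg_{vw}\,g_{vw}^{-1}$. Near the open edge from $v$ to $w$ we have $g_{vw}=U_{vw}$ and $B_v=0$, whence $\hol(\bB)=U$.
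\end{proof}

From now on we fix $U$ and $\bB$, put $V=\operatorname{ad}P$, and use $\beta$ to identify each fiber $V_v$ with $\mathfrak g$. For a $V$-valued form $y$ and an integer $|k|\le5n$ define
\[
\|y\|_k:=\max_v\|\chi_vy\|_{W^{k,p}(\mathbb R^n)},
\]
computed in normal coordinates at $v$ and in the frame $\beta_v$. We denote the resulting space by $\cW^k$. The norms of $H^k$ are defined in the same way, with $p=2$ and an $\ell^2$ sum over $v$. On cochains every $\cW^k$ norm means the maximum norm, and every $H^k$ norm means the $\ell^2$ norm.

\begin{lemma}\label{lem:close}
Let $\eps\le\theta\le c$. A framed connection with $|F_A|\le\theta$ and $|\hol(\bA)_e-U_e|\le\theta$ for all $e$ is isomorphic to $(P,B+a,\beta)$ for a smooth $a$ with $\|a\|_1\le C\theta$.
\end{lemma}
\begin{proof}
Apply Uhlenbeck's theorem on the ball $D_v$ of radius $2$ about $v$. After a smooth approximation and a constant change of frame, this extends $\gamma_v$ to a smooth frame over $D_v$ whose connection form has $\|A_v\|_{W^{1,p}}\le C\theta$. Write $\gamma_w=\gamma_vg'_{vw}$. The hypothesis on holonomy gives $|g'_{vw}(w)-U_{vw}|\le C\theta$. Since $dg'_{vw}=g'_{vw}A_w-A_vg'_{vw}$ and $D_v\cap D_w$ is convex, we get $\|g'_{vw}-U_{vw}\|_{W^{2,p}}\le C\theta$.

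Let $\Pi$ be the nearest point projection onto $G$ from a neighborhood in the space of matrices. It commutes with left and right multiplication by $G$. On $\St(v)$ put $\psi_v=\Pi(\sum_w\chi_wg_{vw}(g'_{vw})^{-1})$. Then $\psi_vg'_{vw}=g_{vw}\psi_w$, so the maps $\gamma_v\mapsto\beta_v\psi_v$ define a bundle isomorphism. We have $\psi_v(v)=1$ and $\|\psi_v-1\|_{W^{2,p}}\le C\theta$, which gives the claim.
\end{proof}

\section{A uniform de Rham estimate}\label{sec:linear}

Write $d=d_B$, $\Delta=dd^*+d^*d$ and $H=e^{-\Delta}$. Let $C^k(X;V)$ be the bundle-valued cochains of~\cite{BHS}, with discrete covariant derivative
\[
(\nabla\xi)_{vw}=U_{vw}\xi_wU_{vw}^{-1}-\xi_v,\qquad v<w .
\]
The de Rham map $\cR$ evaluates a section at the vertices, and integrates a $1$-form over each edge after transporting its values to the origin vertex by $B$. Thus $\cR d=\nabla\cR$ on sections. For $\xi\in C^0(X;V)$ put $\rho\xi=\sum_v\chi_v\xi_v/\!\int\chi_v$, where $\xi_v$ is extended as a constant in the frame $\beta_v$. The adjoint $\rho^*$ takes local averages.

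Let $m>0$ be a small constant, fixed in Proposition~\ref{prop:coercive}. For a section $\phi$ of $V$, and a pair $z=(a,\xi)$ consisting of a $V$-valued $1$-form and a $0$-cochain, define $L_0$, $\Gamma$ and the symmetric operator $L$ by
\begin{gather}
L_0\phi=\Delta\phi+m\rho\cR H\phi,\qquad \Gamma z=d^*a-m\rho\xi,\notag\\
\ip{Lz}z=\|da\|^2+\|\cR Ha+\nabla\xi\|^2+\|\Gamma z\|^2 .\label{eq:L}
\end{gather}
When $B$ is flat, these are essentially Laplacians of the mapping cone of $\cR H$, which is acyclic by the twisted de Rham theorem. We need a form of acyclicity that tolerates curvature and is independent of the size of $M$.

\subsection{Positivity}
For $0<t\le1$ and $j\in\{0,1\}$ we have
\begin{equation}\label{eq:heat}
\|e^{-t\Delta}y\|_{k+j}\le Ct^{-j/2}\|y\|_k,\qquad
\|(de^{-t\Delta}-e^{-t\Delta}d)y\|_{k+1}\le C\eps\|y\|_k,
\end{equation}
and the same estimates hold in the norms $H^k$. The first is the standard parabolic estimate. It is uniform because $\Delta$ has scalar principal part and uniformly smooth coefficients in our charts: one applies the Euclidean estimate to each $\chi_ve^{-t\Delta}y$ and treats the first order terms by Duhamel's formula and Gronwall's inequality. The second follows from the first by Duhamel's formula, since $\Delta d-d\Delta=d^*d^2-d^2d^*$ is a first order operator with coefficients $O(\eps)$. Writing $H=e^{-\Delta/2}e^{-\Delta/2}$, iterating~\eqref{eq:heat} and using $[y]\le C\|y\|_{H^n}$, we obtain
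\begin{equation}\label{eq:smoothing}
[Hy]\le C\|y\|,\qquad [dHy]\le C(\|dy\|+\eps\|y\|).
\end{equation}
For a continuous, piecewise smooth section $\phi$, integration along rays from the vertices gives
\begin{equation}\label{eq:rays}
[\phi]\le C(\|\cR\phi\|+[d\phi]),\qquad \|\cR\phi-\rho^*\phi\|\le C([d\phi]+\eps\|\cR\phi\|).
\end{equation}

\begin{proposition}\label{prop:coercive}
For a suitable $m=m(n,G,\Lambda)$ and small $\eps$, we have $\ip{L_0\phi}\phi\ge c\|\phi\|^2$ and $\ip{Lz}z\ge c\|z\|^2$.
\end{proposition}
\begin{proof}
In this proof $C$ is independent of $m\le1$. For the first inequality put $y=\cR H\phi$ and $\nu=\|d\phi\|+\eps\|\phi\|$. The spectral theorem gives $\|\phi-H\phi\|\le\|d\phi\|$. Applying~\eqref{eq:smoothing} and~\eqref{eq:rays} to $H\phi$, we get $\|y-\rho^*\phi\|\le C\nu$ and $\|\phi\|\le C(\|y\|+\nu)$. Hence
\[
\ip{L_0\phi}\phi=\|d\phi\|^2+m\ip y{\rho^*\phi}\ge\|d\phi\|^2+\tfrac m2\|y\|^2-Cm\nu^2\ge C^{-1}m\|\phi\|^2
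\]
for small $m$ and $\eps$.

For the second put $b=Ha$ and $\nu=\|da\|+\|\cR b+\nabla\xi\|+\eps\|z\|$. We construct an approximate primitive of $b$. On the closed star of $v$, define $\phi_v$ by $\phi_v(v)=-\xi_v$ and by requiring $d\phi_v=b$ along the rays from $v$, which are straight in barycentric coordinates. In the radial gauge on a simplex, the connection form of $B$ is $O(\eps)$ and $\phi_v$ is given by the homotopy formula of the Poincar\'e lemma. On each simplex containing $v$ we therefore have
\[
|d\phi_v-b|\le C\sup\bigl(|db|+\eps|b|+\eps|\xi_v|\bigr).
\]
For an edge $[v,w]$, the value of $\phi_v-\phi_w$ at $w$ has norm $|(\cR b+\nabla\xi)_{vw}|$. The last inequality bounds the derivative of $\phi_v-\phi_w$, and hence bounds $\phi_v-\phi_w$ on the simplices containing this edge. Set $\phi=\sum\lambda_v\phi_v$. On a simplex with a vertex $w$,
\[
d\phi-b=\sum_v\lambda_v(d\phi_v-b)+\sum_vd\lambda_v\,(\phi_v-\phi_w).
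\]
Summing over simplices and using~\eqref{eq:smoothing} gives $[d\phi-b]\le C\nu$. Since $\cR\phi=-\xi$, it follows from~\eqref{eq:rays} that $\|\rho^*\phi+\xi\|\le C(\|a\|+\nu)$ and $\|\phi\|\le C(\|z\|+\nu)$. Consequently
\[
\ip{\Gamma z}\phi=\ip a{d\phi}-m\ip\xi{\rho^*\phi}\ge\ip a{Ha}-C\nu\|a\|+m\|\xi\|^2-Cm\|\xi\|(\|a\|+\nu).
\]
The inequality $e^{-x}\ge1-x$ gives
\[
\ip a{Ha}\ge\|a\|^2-\|da\|^2-\|d^*a\|^2\ge\|a\|^2-\nu^2-2\|\Gamma z\|^2-Cm^2\|\xi\|^2 .
\]
With $\nu'=\nu+\|\Gamma z\|$, these combine to
\[
\|a\|^2+m\|\xi\|^2-Cm\|a\|\|\xi\|-Cm^2\|\xi\|^2\le C\nu'(\|z\|+\nu').
\]
Fix $m$ so small that the left side is at least $\frac m2\|z\|^2$. Then $\|z\|\le C\nu'/m$, and for small $\eps$ the term $\eps\|z\|$ in $\nu'$ can be absorbed.
\end{proof}

\subsection{Inverses in uniformly local norms}

\begin{proposition}\label{prop:inverse}
The operators $L_0,L\colon\cW^2\to\cW^0$ are invertible, with inverses of norm at most $C$.
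\end{proposition}
\begin{proof}
We treat $L$, as the proof for $L_0$ is the same. The difference $L(a,\xi)-(\Delta a,0)$ is a combination of $H\cR^*\cR H$, $H\cR^*\nabla$, $d\rho$, $\nabla^*\nabla$, $\rho^*\rho$ and their adjoints. Each of these is bounded on $L^2$ and from $\cW^{-n}$ to $\cW^0$, because locally finite measures are locally in $H^{-n}$ and in $W^{-n,p}$. So $L$ is Fredholm of index zero, and it is invertible by Proposition~\ref{prop:coercive}. That proposition and local elliptic estimates give
\begin{equation}\label{eq:elliptic}
\|z\|_{H^2}\le C\|Lz\|,\qquad \|z\|_2\le C(\|Lz\|_0+\|z\|_{-n}).
\end{equation}

To remove the last term we use exponential weights, as in~\cite{CT}. Fix $x\in M$ and let $\omega=\exp(-\kappa_0\sum_v\chi_v\dist(x,v))$. Its derivatives are $O(\kappa_0\omega)$. Conjugation by $\omega$ changes each of the finite range operators $\Delta,d,\rho,\cR,\nabla$ and their adjoints by $O(\kappa_0)$, in the $H^k$ norms in which they are bounded. By Duhamel's formula the same is true of $e^{-t\Delta}\colon H^k\to H^{k+1}$, and hence of $H$ between any two of these spaces. Thus $\|L(\omega z)-\omega Lz\|\le C\kappa_0\|\omega z\|_{H^2}$. For a small fixed $\kappa_0$, \eqref{eq:elliptic} and~\eqref{eq:sum} give
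\[
\|\omega z\|\le C\|\omega Lz\|\le C\|Lz\|_0 .
\]
Since $x$ is arbitrary, $\|z\|_{-n}\le C\|Lz\|_0$.
\end{proof}

\section{The discrete Yang--Mills action}\label{sec:action}

\subsection{The functional in a gauge}
We complexify $V$ and extend all inner products and formal adjoints bilinearly. In the functionals below, $\|y\|^2$ means $\ip yy$. Put $N=n+3$. It is convenient to treat the curvature of $B$ as an independent variable $f\in\cW^N$, whose actual value $f=F_B$ has $\|f\|_N\le C\eps_U$. Write $F(a,f)=f+da+a\wedge a$ and $d_a=d_{B+a}$. We use the DeTurck form of the heat flow (see~\cite[\S6.3]{DK}):
\begin{equation}\label{eq:deturck}
\partial_t\alpha=-d_\alpha^*F(\alpha,f)-d_\alpha d^*\alpha,\quad\alpha_0=a,\qquad\qquad
\partial_tK=(d^*\alpha)K,\quad K_0=1 .
\end{equation}
If $a$ is real and smooth and $f=F_B$, then $\alpha$ is smooth by parabolic regularity, and differentiation shows that $A_t=K_t^{-1}\cdot(B+\alpha_t)$ solves~\eqref{eq:flow}. Here gauge transformations act by conjugating the covariant derivative.

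\begin{lemma}\label{lem:flow}
Equation~\eqref{eq:deturck} has a solution on $[0,1]$ such that $(a,f)\mapsto\alpha$ is controlled from $\cW^1\times\cW^N$ to the norm
\[
\sup_{t}\|\alpha_t\|_1+\sup_tt^{1/2}\|\alpha_t\|_2+\sup_{t\ge1/2}\|\alpha_t\|_N .
\]
The map $(a,f)\mapsto\log K$ is controlled in the supremum norm. The derivatives of $\alpha_t$ and $\log K_1$ in $a$ at the origin are $e^{-t\Delta}$ and $\int_0^1d^*e^{-t\Delta}dt$.
\end{lemma}
\begin{proof}
With $D$ the covariant derivative of $B$ and $*$ a pointwise bilinear product, the equation reads
\[
(\partial_t+\Delta)\alpha=-d^*f+f*\alpha+\alpha*D\alpha+\alpha*\alpha*\alpha .
\]
For $1\le k<N$ we have $\|\alpha*D\alpha'\|_k\le C\|\alpha\|_k\|\alpha'\|_{k+1}$. By~\eqref{eq:heat}, the Duhamel integral of the right side is thus a bounded polynomial in $(\alpha,f)$ for the norm $\sup\|\alpha_t\|_k+\sup t^{1/2}\|\alpha_t\|_{k+1}$. Lemma~\ref{lem:IFT} gives a solution that is controlled in this norm, for initial data in $\cW^k$. We apply this with $k=1$, and then restart at the times $(k-1)/2N$ for $k=2,\dots,N-1$. Finally, $t^{1/2}d^*\alpha_t$ is controlled in the supremum norm and $t^{-1/2}$ is integrable. This gives the statement about $K$. The derivatives are read off from the equations.
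\end{proof}

Write $K(a)$ for the values of $K_1$ at the vertices, suppressing $f$. To a small, real, smooth $z=(a,\xi)$ we attach the framed connection
\[
\bA[z]:=(P,\;B+a,\;K(a)^{-1}e^\xi\beta),\qquad f=F_B .
\]
Its heat flow at time $1$ is isomorphic to $(P,B+\alpha_1,e^\xi\beta)$. The transport of $B+b$ along an edge, in the frames $\beta$, is $T_{vw}(b)U_{vw}$, where $T_{vw}(b)=1+(\cR b)_{vw}+\cdots$ is a path-ordered exponential. For $u\in C^1(X;V)$ define
\[
Y(z,u,f)_{vw}=\log\bigl(e^{-\xi_v}\,T_{vw}(\alpha_1)U_{vw}\,e^{\xi_w}\,(U^u_{vw})^{-1}\bigr).
\]
This map is controlled, and its linear part in $(z,u)$ is $\cR Ha+\nabla\xi-u$. Put
\begin{equation}\label{eq:F}
\cF(z,u,f)=\tfrac12\|F(a,f)\|^2+\tfrac12\|Y(z,u,f)\|^2+\tfrac12\|\Gamma z\|^2 .
\end{equation}
For real smooth $z$ and real $u$ we then have
\begin{equation}\label{eq:FE}
\cF(z,u,F_B)=\cE(\bA[z],U^u)+\tfrac12\|\Gamma z\|^2 .
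\end{equation}
The last term fixes the gauge in the manner of 't~Hooft~\cite{tH}, with the frames in the role of Goldstone fields.

\begin{lemma}\label{lem:gradient}
We have $D_z\cF\,\dot z=\ip{Lz+\cN(z,u,f)}{\dot z}$, where $\cN$ is controlled from $\cW^1\times C^1(X;V)\times\cW^N$ to $\cW^0$ and $D_z\cN(0,0,0)=0$.
\end{lemma}
\begin{proof}
The quadratic part of $\cF(z,0,0)$ is $\frac12\ip{Lz}z$, so it suffices to show that the gradient of $\cF$ minus $(\Delta a,0)$ is controlled in $\cW^0$. The first and third terms of~\eqref{eq:F} contribute a bounded polynomial. The second term is a sum over edges of holomorphic functions of $(\alpha_1,\xi,u)$. Its gradient in $\xi$ is controlled. Its gradient in $\alpha_1$ is a measure $\mu$ carried by the edges, whose density is controlled in the supremum norm. Hence $\mu$ is controlled in $\cW^{-n}$.

It remains to pull $\mu$ back to time $0$. A variation of $\alpha$ satisfies $(\partial_t+\Delta)\dot\alpha=J_t\dot\alpha$, where
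\[
J_ty=\alpha_t*Dy+(D\alpha_t+f+\alpha_t*\alpha_t)*y .
\]
So $\ip\mu{\dot\alpha_1}=\ip{\pi_0}{\dot a}$, where $(-\partial_t+\Delta)\pi=J_t^*\pi$ and $\pi_1=\mu$. The operator $J_t^*$ has the same form as $J_t$. By Lemma~\ref{lem:flow} it is controlled as an operator $\cW^1\to\cW^0$ for all $t$, and as an operator $\cW^{k+1}\to\cW^k$ for $-n\le k\le0$ and $t\ge\frac12$. On a ball of uniform radius these operator norms are small, so by~\eqref{eq:heat} the Duhamel equation for $\pi$ is solved by a Neumann series. Divide $[\frac12,1]$ into $n+1$ equal intervals. On each of them $\pi$ gains one derivative, so $\pi_{1/2}$ is controlled in $\cW^1$. On $[0,\frac12]$ the evolution is bounded on $\cW^1$. Hence $\pi_0$ is controlled in $\cW^1$.
\end{proof}

By Proposition~\ref{prop:inverse} and Lemma~\ref{lem:IFT}, the equation $z+L^{-1}\cN(z,u,f)=0$ has a controlled solution $z_*(u,f)$, and
\begin{equation}\label{eq:zbound}
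\|z_*(u,f)\|_2\le C(\max|u|+\|f\|_N).
\end{equation}
It is real for real data. It is also smooth when $f=F_B$. Indeed, suppose $a\in W^{k,p}$ with $k\ge1$. Parabolic regularity shows that $\alpha$ is smooth for $t>0$ and continuous in $W^{k,p}$ up to $t=0$. Then $\pi_0\in W^{k,p}$, and the equation gives $\Delta a\in W^{k-1,p}$, so $a\in W^{k+1,p}$.

\begin{lemma}\label{lem:convex}
There is a uniform $r_0>0$ such that $D_z^2\cF(\dot z,\dot z)\ge\frac12\ip{L\dot z}{\dot z}$ at all real $(z,u,f)$ whose three components have norm less than $r_0$.
\end{lemma}
\begin{proof}
Choose $r_0$ so that $E=L^{-1}D_z\cN$ has norm at most $\frac12$ on $\cW^1$. The Hessian is $\ip{L(1+E)\cdot}\cdot$, so $E$ is symmetric for the inner product $\ip{L\cdot}\cdot$, whose norm we denote by $|\cdot|_L$. We argue as in~\cite{Lax}. For $y\in\cW^1$ with $|y|_L=1$, repeated use of the Cauchy--Schwarz inequality gives
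\[
|Ey|_L\le|E^{2^j}y|_L^{2^{-j}}\le\tfrac12(C_M\|y\|_1)^{2^{-j}},
\]
where $C_M$ depends on the mesh. Letting $j\to\infty$ gives $|Ey|_L\le\frac12$.
\end{proof}

For a small section $\phi$ of $V$ define $e^\phi\cdot z=(a',\xi')$ by
\[
a'=e^\phi ae^{-\phi}-d(e^\phi)e^{-\phi},\qquad e^{\xi'}=K(a')\,e^{\cR\phi}\,K(a)^{-1}e^\xi .
\]
For real smooth data and $f=F_B$, the gauge transformation $e^\phi$ is an isomorphism from $\bA[z]$ to $\bA[e^\phi\cdot z]$.

\begin{lemma}\label{lem:gauge}
Let $f=F_B$ and let $z$ be real and smooth with $\|z\|_1\le c$. There is a real smooth $z'$ with $\bA[z']\cong\bA[z]$, $\Gamma z'=0$ and $\|z'\|_1\le C(\|z\|_1+\eps)$. Moreover, the derivative of $\phi\mapsto\Gamma(e^\phi\cdot z)$ at $0$ is an isomorphism $\cW^2\to\cW^0$.
\end{lemma}
\begin{proof}
The map $(\phi,z,f)\mapsto e^\phi\cdot z$ is controlled from $\cW^2\times\cW^1\times\cW^N$ to $\cW^1$. By Lemma~\ref{lem:flow}, its derivative in $\phi$ at the origin is
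\[
\phi\mapsto\Bigl(-d\phi,\;\cR\phi-\cR\int_0^1d^*e^{-t\Delta}d\phi\,dt\Bigr).
\]
Since $H\phi=\phi-\int_0^1d^*de^{-t\Delta}\phi\,dt$, estimate~\eqref{eq:heat} shows that the second component is $\cR H\phi+O(\eps\|\phi\|_2)$. The derivative of $\Gamma(e^\phi\cdot z)$ is therefore $-L_0+O(\eps)$. Now apply Proposition~\ref{prop:inverse} and Lemma~\ref{lem:IFT}. The resulting $e^\phi\in W^{2,p}\subset C^1$ solves the semilinear elliptic equation $d^*a'=m\rho\xi'$ with smooth data, so it is smooth.
\end{proof}

\subsection{Minimizers and critical points}
We now choose $\delta$ small compared with the radii above, and then $\eps$ small compared with $\delta$.

\begin{proposition}\label{prop:min}
Let $u$ be real with $\max|u|<\eps$, and put $z_*=z_*(u,F_B)$. Every competitor for $U^u$ is isomorphic to some $\bA[z]$ with $\Gamma z=0$ and $\|z\|_1<r_0$, so its heat flow exists up to time $1$. We have $\Gamma z_*=0$, and $\bA[z_*]$ is the unique minimizing competitor up to isomorphism. The function $S_X$ is analytic and gauge invariant. For $u=0$ the quantities $F_{A(U)}$, $\hol(\bA(U))-U$ and $Y$ are bounded by $C\eps_U$.
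\end{proposition}
\begin{proof}
By Lemma~\ref{lem:close}, a competitor is isomorphic to $(P,B+a,\beta)=\bA[(a,\log K(a))]$ with $\|a\|_1\le C\delta$. Lemma~\ref{lem:gauge} now gives the first assertion.

By Lemma~\ref{lem:convex}, $z_*$ is the only critical point and the only minimizer of $\cF(\cdot,u,F_B)$ on the real ball $\|z\|_1<r_0$. Apply Lemma~\ref{lem:gauge} to $z_*$. By~\eqref{eq:FE} the resulting point of this ball has $\cF(z')=\cF(z_*)-\frac12\|\Gamma z_*\|^2$, so $\Gamma z_*=0$. The bounds in the statement follow from~\eqref{eq:zbound}, Lemma~\ref{lem:flow} and $\cW^2\subset C^1$. For general $u$ the same bounds hold with $C\eps$, so $\bA[z_*]$ is a competitor. Any competitor $\bA[z]$ with $\Gamma z=0$ has $\cE=\cF(z)\ge\cF(z_*)$, with equality only if $z=z_*$. Hence
\begin{equation}\label{eq:S}
S_X(U^u)=\cF(z_*(u,F_B),u,F_B),
\end{equation}
which is analytic in $u$. Gauge invariance follows from~\eqref{eq:action} by changing the frames of the competitors.
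\end{proof}

\begin{proposition}[Exactness]\label{prop:exact}
Statement (i) of Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
Since $z_*$ is critical and the metric on $G$ is bi-invariant, \eqref{eq:S} gives
\begin{equation}\label{eq:dS}
DS_X(U)\,\dot u=-\ip Y{\dot u},\qquad Y=Y(z_*,0,F_B).
\end{equation}
So $U$ is critical if and only if $Y=0$. In that case the last two terms of~\eqref{eq:F} vanish to second order at $z_*$, and $D_z\cF=0$ says that $A(U)$ is Yang--Mills. Its heat flow is then constant, so $Y=0$ means $\hol(\bA(U))=U$. Also $S_X(U)=\YM(A(U))$.

Conversely, a Yang--Mills connection with $|F_A|\le\delta$ and $\hol(\bA)=U$ is a competitor. Write $\bA\cong\bA[z]$ with $\Gamma z=0$ and $\|z\|_1<r_0$. Then $Y(z,0,F_B)=0$, so each term of~\eqref{eq:F} is stationary at $z$. By convexity $z=z_*$. Thus $\bA\cong\bA(U)$, and $U$ is critical.
\end{proof}

\begin{proposition}\label{prop:index}
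Statement (ii) of Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
Evaluation at the vertices maps $\Aut(A)$ to the stabilizer of $U$. This map is injective because automorphisms are parallel. Changing the frames of $\bA$ by an element of the stabilizer gives a framed connection with the same holonomy, which is isomorphic to $\bA$ by Proposition~\ref{prop:exact}. So the map is surjective.

At $(z_*,0)$ we have $Y=0$ and $\Gamma z_*=0$. The Hessian of $\cF$ in the variables $(z,u)$ is therefore
\[
\Hess\YM(\dot a)+\|\Gamma\dot z\|^2+\|D_zY\dot z-\dot u\|^2 .
\]
Removing a positive definite orthogonal summand changes neither the index nor the nullity. The subspace $\dot u=0$ is positive definite. Its complement is the graph of $D_uz_*$, on which the form is $\Hess S_X$. The subspace $\dot z=0$ is also positive definite. Its complement is the graph of $D_zY$, on which the form is $\Hess\YM(\dot a)+\|\Gamma\dot z\|^2$.

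Let $\mathcal O$ be the image of the derivative of $\phi\mapsto e^\phi\cdot z_*$ at $0$. By Lemma~\ref{lem:gauge}, $\cW^1=\mathcal O\oplus\ker\Gamma$. As $A$ is Yang--Mills, $\mathcal O$ lies in the kernel of $\Hess\YM$. So this splitting is orthogonal for the last form, and $\mathcal O$ is positive definite. We conclude that $\Hess S_X$ has the index and nullity of $\Hess\YM$ on $\cW^1/\mathcal O$. Forgetting $\dot\xi$ maps this quotient onto the $1$-forms modulo the image of $d_A$. The kernel has dimension $\dim G^{X_0}-\dim\Aut(A)$, which is the dimension of the gauge orbit of $U$.
\end{proof}

\begin{proposition}\label{prop:wilson}
Statement (iii) of Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
Let $\bA=\bA(U)$. By~\eqref{eq:stokes}, $|F_\sigma(U)|\le\sup_\sigma|F_{A_1}|+\sum_{e\subset\sigma}|Y_e|$. By~\eqref{eq:bochner}, $W(U)\le C(\|F_A\|^2+\|Y\|^2)\le CS_X(U)$. For the upper bound use the competitor $\bB$. Lemma~\ref{lem:interp} gives $[F_B]^2+[d^*F_B]^2\le CW(U)$. Along the flow, the holonomy of an edge $e$ moves with speed at most $\sup_e|d_{B_t}^*F_{B_t}|$. Hence~\eqref{eq:bochner} gives $\cE(\bB,U)\le CW(U)$.
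\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inst}]
By Proposition~\ref{prop:min} the minimizers for all $U^u$ live on $P$, so $c_2$ is locally constant. The Chern--Weil formula gives $S_X(U)\ge\YM(A(U))\ge4\pi^2|c_2(U)|$. Equality holds exactly when $Y=0$ and $A(U)$ is self-dual or anti-self-dual. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\section{Locality}\label{sec:local}

\subsection{Exponential decay}
To compare two meshes, we repeat the construction of $z_*$ on their disjoint union, in a norm that also measures the difference of the two fields.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:min}, $s_v(U^u)$ is a local quadratic expression in $F(a,F_B)$ and $Y$, evaluated at $z_*(u,F_B)$. This gives the bounded holomorphic extension. For the comparison we may therefore assume $R>30$.

The two partitions of unity, bundles, local frames and reference connections coincide on the ball of radius $R-5$. Put
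\[
\omega=\exp\Bigl(\kappa\sum_w\chi_w\max\bigl(0,R-20-\dist(v,w)\bigr)\Bigr)-1 .
\]
This function is supported in the ball of radius $R-19$, and its derivatives are $O(\kappa(1+\omega))$. For a pair $\mathbf y=(y,y')$ of forms or cochains on $M$ and $M'$ define
\[
\Omega\mathbf y=\omega\,(y-y'),\qquad\|\mathbf y\|_k^\sharp=\|y\|_k+\|y'\|_k+\|\Omega\mathbf y\|_k .
\]
Here $\Omega\mathbf y$ is a field on $M$, and for cochains $\omega$ is evaluated at the origin vertex. A uniformly equivalent norm results if the last term is replaced by the maximum of $(1+\omega(w))\|\chi_w(y-y')\|_{W^{k,p}}$ over vertices $w$ within distance $R-10$ of $v$. We claim that for small $\kappa$, all the estimates used to construct $z_*$ hold in these norms, uniformly in $R$.

\emph{Local operations.} Products, exponentials, logarithms, the maps $T_{vw}$ and the density of $\mu$ have finite range, agree on the common ball, and are Lipschitz on balls of uniform radius. They are therefore bounded in the new norms. If $Z$ is one of $\Delta,d,\rho,\cR,\nabla$ or their adjoints, then in addition
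\begin{equation}\label{eq:comm}
(\Omega Z-Z\Omega)\mathbf y=O(\kappa\|\mathbf y\|^\sharp),
\end{equation}
between the spaces $\cW^k$ on which $Z$ is bounded.

\emph{The heat operator.} For $\mathbf y_t=e^{-t\Delta}\mathbf y$, Duhamel's formula, \eqref{eq:heat} and~\eqref{eq:comm} give
\[
\|\Omega\mathbf y_t-e^{-t\Delta}\Omega\mathbf y\|_{k+j}\le C\kappa\int_0^t(t-s)^{-1/2}\|\mathbf y_s\|^\sharp_{k+j}\,ds,\qquad j=0,1,
\]
because the commutator of $\Delta$ with $\omega$ has order one. The quantity $\sup_tt^{j/2}\|\mathbf y_t\|^\sharp_{k+j}$ is finite, so for small $\kappa$ the integral can be absorbed. This proves the first estimate of~\eqref{eq:heat} in the new norms. By composition it also proves~\eqref{eq:comm} for $Z=H$.

\emph{The inverse of $L$.} It follows that~\eqref{eq:comm} holds for $L\colon\cW^2\to\cW^0$. By Proposition~\ref{prop:inverse},
\[
\|\Omega\mathbf z\|_2\le C\|L\Omega\mathbf z\|_0\le C\|\Omega L\mathbf z\|_0+C\kappa\|\mathbf z\|_2^\sharp .
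\]
For small $\kappa$ we obtain $\|\mathbf z\|_2^\sharp\le C\|L\mathbf z\|_0^\sharp$.

These are the only estimates used in Lemmas~\ref{lem:flow} and~\ref{lem:gradient} and in~\eqref{eq:zbound}. So the pair of solutions $(z_*,z_*')$ is a controlled function of the data in the new norms, and so are the pairs formed by $F(a,f)$, $Y$ and $\alpha_1\in\cW^N$. By uniqueness these are the solutions found before. The data satisfy $\Omega(u,u')=0$ and $\Omega(F_B,F_{B'})=0$, so their new norms are at most $C\eps$. Since $1+\omega\ge ce^{\kappa R}$ near $v$, the two curvatures differ there by at most $Ce^{-\kappa R}$ in $L^p$, and the two cochains $Y$ differ by at most $Ce^{-\kappa R}$. This proves the estimate for $s_v$.

For the last assertion take $M'=M$ and $U'=U$, and let $u'$ be $u$ with its component on the most distant $e_i$ set to zero. Then apply Cauchy's estimates to $s_v(U^u)-s_v(U^{u'})$.
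\end{proof}

\subsection{Obstruction to finite range}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose such functions exist. Take $h=1$ and a flat torus $M=\mathbb R^n/\ell\mathbb Z^n$ with a periodic triangulation of a cubical grid, satisfying (M1) with strict inequalities. For large $\ell$, condition (M2) also holds strictly, and a connection with curvature $F_0=2\pi i\ell^{-2}dx^1\wedge dx^2$ is Yang--Mills with $|F_0|<\min(\delta,\eps)$. Let $U_0$ be its holonomy. We show that every $U$ near $U_0$ is critical. This is a contradiction, because Yang--Mills $U(1)$-connections on a flat torus have constant curvature, and hence equal holonomy around translated triangles.

Fix an edge $e$. Let $Q$ be an embedded cube of the grid containing the $(2R+2)$-neighborhood of $e$, and let $O$ be a small ball disjoint from $Q$. The derivative $\partial_e\sum_vs_v$ depends only on the data in $Q$. For a metric $g$ close to the flat one and equal to it outside $O$, we still have a mesh, and the $g$-harmonic form $F_g$ cohomologous to $F_0$ is the curvature of a Yang--Mills connection. Its fluxes through the triangles of $Q$ form a $2$-cocycle $\Phi(g)$. As $Q$ is contractible, a discrete $U(1)$-connection on $Q$ is determined up to gauge by its fluxes. So if $D\Phi$ is onto the space of $2$-cocycles, every $U$ near $U_0$ agrees on $Q$ with the holonomy of a framed Yang--Mills connection for some such $g$. Then $\partial_e\sum_vs_v$ vanishes near $U_0$, as required.

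To prove surjectivity we drop the factor $i$. Let $\tau$ be a real $2$-chain in $Q$ annihilating the image of $D\Phi$. Regard $j=\partial\tau$ as a coexact distributional $1$-form, and put $Z=d\Delta^{-1}j$, using the flat operators. Then $Z\in L^1$, $dZ=0$ and $d^*Z=j$. Under a variation $\dot g$, the form $\dot F$ is exact and $\dot F+TF_0$ is coclosed. Here $T=\frac12\operatorname{tr}\dot g-\dot g$, with $\dot g$ acting on forms as a derivation. Hence
\[
0=\int_\tau\dot F=\ip Z{\dot F}=-\ip Z{TF_0}.
\]
Take $\dot g$ to be a test function on $O$ times $dx^1dx^1$, or times $dx^2dx^k$ with $k\ge3$. Then $TF_0$ is a nonzero constant multiple of that function times $dx^1\wedge dx^2$, or times $dx^1\wedge dx^k$. So $\iota_{\partial_1}Z=0$ on $O$.

The form $Z$ is harmonic, hence analytic, off the edges of $Q$. This set is connected and has full measure, since $n\ge3$. Thus $\iota_{\partial_1}Z=0$ everywhere. By Cartan's formula $Z$, and therefore $j$, is invariant under translation in $x^1$. But $j$ is supported in $Q$, so $j=0$. The chain $\tau$ is then a boundary in $Q$ and annihilates all cocycles.
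\end{proof}

\section{Coarsening and the fixed point equation}

We prove Theorem~\ref{thm:coarse} in two steps. Minimizing along the fibers of $\coarse$ gives an action of the form~\eqref{eq:action} with different parameters, and a change of variables then restores the parameters.

Let $k_e\le2\Lambda$ be the number of edges of $X'$ in the edge $e$ of $X$. For $\tau\in[0,1]$, let $t(\tau)$ vary linearly from $\frac14$ to $1$, and let $\mu_e(\tau)$ vary linearly from $2^{4-n}/k_e$ to $1$. Define
\[
S^\tau(U)=\min_\bA\Bigl(\YM(A)+\tfrac12\sum_{e\in X_1}\mu_e(\tau)\dist\bigl(\hol(\bA_{t(\tau)})_e,U_e\bigr)^2\Bigr)
\]
over the same competitors, so that $S^1=S_X$. The arguments of \S\S\ref{sec:linear}--\ref{sec:local} apply uniformly to this family. One replaces $H$ by $e^{-t\Delta}$, which satisfies the same inequalities, rescales the time intervals, and inserts the weights in~\eqref{eq:L} and~\eqref{eq:F}. We take our constants to be valid for the whole family. Since $\alpha$ is smooth for positive time, the minimizer depends smoothly on $\tau$.

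\begin{lemma}\label{lem:decimate}
If $\eps_{U'}<\eps/C$, then $\eps_{\coarse U'}\le C\eps_{U'}$ and $S^0(\coarse U')\le S_{X'}(U')$. If $\eps_U<\eps/C^2$, there is $U'$ with $\coarse U'=U$, $\eps_{U'}\le C\eps_U$ and $S_{X'}(U')=S^0(U)$.
\end{lemma}
\begin{proof}
A triangle of $X$ contains at most $C$ triangles of $X'$, which gives the curvature bound. Bi-invariance gives
\begin{equation}\label{eq:CS}
\dist(q_1\cdots q_k,\,U_1\cdots U_k)^2\le k\sum_i\dist(q_i,U_i)^2 .
\end{equation}
By the bounds in Proposition~\ref{prop:min}, forgetting the frames at the new vertices makes $\bA(U')$ a competitor for $\coarse U'$. The first inequality between the actions now follows from~\eqref{eq:CS}.

Conversely, let $\bA$ be the minimizer for $S^0(U)$. Choose any frames at the new vertices, and let $q$ be the holonomy of $\bA_{1/4}$ on $X'$. On an edge $e=e_1\cdots e_k$ of $X$ we have $U_e=\exp(-Y_e)\,q_{e_1}\cdots q_{e_k}$. Put
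\[
U'_{e_i}=p_i^{-1}\exp(-Y_e/k)\,p_i\,q_{e_i},\qquad p_i=q_{e_1}\cdots q_{e_{i-1}},
\]
and put $U'=q$ on all other edges. Then $\coarse U'=U$ and equality holds in~\eqref{eq:CS}. We have $\eps_{U'}\le C\eps_U$ by~\eqref{eq:stokes}, \eqref{eq:bochner} and the bound on $Y$. Since $\alpha$ and $\log K$ are $O(\eps_U)$ everywhere, $\bA$ is a competitor for $U'$. Thus $S_{X'}(U')\le S^0(U)$, and the first part gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
We use Moser's deformation argument~\cite{Mo}. Let $\bA$ be the minimizer for $S^\tau(U)$, and put $q(t)=\hol(\bA_t)$ and $Y_e=\log(q_eU_e^{-1})$ at $t=t(\tau)$. Define
\[
Z^\tau_e(U)=t'(\tau)\,(\partial_tq_e)\,q_e^{-1}+\frac{\mu_e'(\tau)}{2\mu_e(\tau)}\,Y_e .
\]
Since $\bA$ is a minimizer, we may hold it fixed when differentiating $S^\tau$. As in~\eqref{eq:dS},
\[
DS^\tau(U)\,\dot u=-\sum_e\mu_e\ip{Y_e}{\dot u_e},\qquad \partial_\tau S^\tau(U)=\sum_e\mu_e\ip{Y_e}{Z^\tau_e}.
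\]
Hence $S^\tau(U)$ is constant along solutions of $\partial_\tau U_e=Z^\tau_e(U)U_e$.

The term $(\partial_tq_e)q_e^{-1}$ is the integral over $e$ of $-d_{A_t}^*F_{A_t}$, transported to the origin vertex. So $Z^\tau$ is a controlled function of $(\alpha_t,\xi,u,f)$ of finite range. It is gauge equivariant and analytic in $U$, it satisfies $|Z^\tau_e(U)|\le C\eps_U$, and it vanishes at critical points, which are the same for all $\tau$. The proof of Theorem~\ref{thm:local} gives
\begin{equation}\label{eq:Zdecay}
|\partial Z^\tau_e/\partial u_{e'}|\le C\exp(-\kappa\dist(e,e')).
\end{equation}
By Gronwall's inequality, $\eps_U$ changes by at most a factor $C$ along a solution. Solutions starting with $\eps_U<\eps/C$ at either end of $[0,1]$ therefore exist on the whole interval. The resulting map $\Psi$ from $\tau=0$ to $\tau=1$ is analytic and equivariant, fixes critical points, and satisfies $S_X\circ\Psi=S^0$. By~\eqref{eq:Zdecay} and~\eqref{eq:sum}, the linearized vector field is bounded in the maximum norm weighted by $\exp(\kappa\dist(\cdot,e')/2)$. So $|\partial\Psi_e/\partial u_{e'}|\le C\exp(-\kappa\dist(e,e')/2)$.

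Put $\block=\Psi\circ\coarse$ and enlarge $C$. Lemma~\ref{lem:decimate} gives $S_X(\block U')\le S_{X'}(U')$. Applied to $\Psi^{-1}(U)$, it also gives a $U'$ in the fiber over $U$ for which equality holds. This proves~\eqref{eq:FP}. Finally, a critical point $U'$ is the holonomy on $X'$ of a Yang--Mills connection with curvature $O(\eps_{U'})$, and $\coarse U'$ is its holonomy on $X$. So $\coarse U'$ is critical and is fixed by $\Psi$.
\end{proof}

\section{Conclusion and outlook}

We have shown that parallel transports along edges, which are the data of a discrete vector bundle with connection, suffice to state the Yang--Mills equation without error. Below the curvature threshold the discrete theory has the same solutions, symmetries and Morse indices as the smooth one. The cost is an exponentially decaying tail in the action, and Theorem~\ref{thm:nogo} shows that some tail is unavoidable.

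The action is defined through a smooth variational problem, so it is not yet an algorithm. By Theorem~\ref{thm:local} its density is determined to accuracy $Ce^{-\kappa R}$, in mesh units, by a patch of radius $R$. An efficient way to compute it on such patches would make it a numerical method.

The action plays the part of $\frac12\ip F{{\ast}F}$, but we have not constructed a Hodge star on bundle-valued cochains of all degrees. It would be interesting to do so, and to extend the construction to matter fields, manifolds with boundary and graded meshes. It also remains open whether iterating a prescribed block transformation of finite range, starting from Wilson's action, converges to $S_X$ up to a local change of variables.

\end{document}
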